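\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\might}{\blacklozenge}
\newcommand{\idis}{\mathbin{\dot\vee}}
\newcommand{\bigidis}{\mathop{\dot\bigvee}}
\newcommand{\djn}{\mathbin{\dot\sqcup}}
\newcommand{\dep}[1]{{=}(#1)}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CONDEP}{\mathrm{PL}_{\idis}(\dep{\cdot},\might)}
\newcommand{\CONINQ}{\mathrm{PL}_{\to}(\djn,\might)}
\newcommand{\PLIM}{\mathrm{PL}_{\to}(\might)}
\newcommand{\PLNE}{\mathrm{PL}_{\vee}(\NE)}
\newcommand{\MLIM}{\mathrm{ML}_{\to,\Diamond}(\might)}
\newcommand{\MLNE}{\mathrm{ML}_{\vee,\Diamond}(\NE)}
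\newcommand{\MLRNE}{\mathrm{ML}_{\vee,\langle R\rangle}(\NE)}

\title{A Short Proof of Expressive Completeness\\ for Convex Team Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anttila and Knudstorp showed that convex dependence logic, convex inquisitive logic, and classical implicational logic with a \emph{might} operator each express exactly the convex team properties. We give a short, self-contained proof. A team $t$ outside a convex property is separated from it by one of the conditions ``not a subteam of $t$'' and ``not a superteam of $t$'', and each condition is expressed by a one-line formula. No counting formulas, choice functions, or definitions of the inquisitive disjunction are needed. The same argument yields their theorem for convex union-closed properties and the modal versions of both results.

\medskip
\noindent\emph{AMS classification:} Primary 03B60; secondary 03B45.\\
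\emph{Keywords:} team semantics, convexity, expressive completeness, dependence logic, inquisitive logic.
\end{abstract}

\section{Introduction}

In \emph{team semantics}, a formula is true or false in a set of valuations, a \emph{team}, and so its meaning is a family of teams. Team logics are classified by the \emph{closure properties} of these families. A logic is \emph{expressively complete} for a closure property if it defines all the families with that property and no others. For instance, propositional dependence logic and inquisitive logic define exactly the nonempty downward-closed families \cite{CR,YV}.

A family is \emph{convex} if it contains every team lying between two of its members. The main theorem of Anttila and Knudstorp \cite{AK} states that three logics are expressively complete for convexity. These are convex dependence logic $\CONDEP$, convex inquisitive logic $\CONINQ$, and the fragment $\PLIM$ of the latter. Here $\might$ is the epistemic \emph{might}.

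Their proof, the only one we know of, writes a nonempty convex family as the intersection of its upward and downward closures. The upward closure is defined by a conjunction indexed by all choice functions on the family. The downward closure receives three constructions, one for each logic. That for $\PLIM$ rests on a definition of the inquisitive disjunction of flat formulas, and that for $\CONDEP$ on a lemma of Yang and V\"a\"an\"anen \cite{YV} about formulas that count the members of a team.

In this paper, we instead exclude the teams outside the family one at a time. If $t$ is such a team, then by convexity the family has no member below $t$ or no member above $t$. So it suffices to express $s\not\subseteq t$ and $s\not\supseteq t$, where $s$ is the team of evaluation. In $\PLIM$, the two formulas differ only by an exchange of $\might$ and $\lnot$:
\[
\might\bigwedge_{v\in t}\lnot\chi_v
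\qquad\text{and}\qquad
\lnot\bigwedge_{v\in t}\might\chi_v,
\]
where $\chi_v$ describes the valuation $v$. In $\CONDEP$, which cannot negate arbitrary formulas, we turn the first formula upside down. That formula asks for a \emph{nonempty subteam contained in} the complement of $t$, and its dual asks for a \emph{nonfull superteam containing} the complement of $t$. The disjunction $\idis$ of this logic already quantifies over superteams, so the dual is available directly, and counting becomes unnecessary.

Several ingredients come from earlier work. Excluding one team at a time is how downward-closed families are defined in \cite{YV}, by an argument credited there to Huuskonen, and \cite{AK} reuses it for downward closures in $\CONDEP$. The conjuncts in the upward-closure formula of \cite{AK} are equivalent to instances of our first formula, and our second formula is a relative of their definition of the inquisitive disjunction. Hannula, Kontinen, Virtema, and Vollmer \cite{HKVV} use the fact that a disjunction of constancy atoms fails only in the full team. Conjunctions saying ``every member of $t$ is present'' occur in Yang \cite{Yang} and H\"aggblom \cite{Hag}, and the latter develops the duality between downward and upward closure and between the empty and the full team. Our contribution is the use of a single exclusion argument for all convex families in all the logics, together with the dual formula that replaces counting.

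Section~\ref{sec:convex-prop} contains the whole proof of the main theorem, and Section~\ref{sec:convex-modal} carries it over to modal logic. Section~\ref{sec:cu} applies the method to convex union-closed properties, so that all the expressive completeness theorems of \cite{AK} are covered. We close with some remarks in Section~\ref{sec:conclusion}.

\section{Convex Properties}

We treat the three propositional logics first, and then the modal extension of $\PLIM$.

\subsection{Propositional Properties}\label{sec:convex-prop}

\subsubsection{Preliminaries: Logics}

The logics are those of \cite{AK}. We write $\idis$ for their \emph{ideal disjunction} and $\djn$ for their \emph{downjunction}.

\begin{definition}[Syntax]
With $p,p_1,\dots,p_n$ ranging over propositional letters, the three languages are
\begin{align*}
\CONDEP:\quad &\phi::=p\mid\lnot p\mid\bot\mid\top\mid\phi\land\phi\mid\phi\idis\phi\mid\dep{p_1,\dots,p_n}\mid\might\phi,\\
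\CONINQ:\quad &\phi::=p\mid\bot\mid\phi\land\phi\mid\phi\to\phi\mid\phi\djn\phi\mid\might\phi,\\
\PLIM:\quad &\phi::=p\mid\bot\mid\phi\land\phi\mid\phi\to\phi\mid\might\phi.
\end{align*}
In the last two, $\lnot\phi:=\phi\to\bot$ and $\top:=\lnot\bot$.
\end{definition}

Throughout, $\X$ is an arbitrary finite set of letters, and formulas use only letters from $\X$. The \emph{full team} is the set $F:=2^\X$ of all valuations, and a \emph{team} is a subset of $F$.

\begin{definition}[Semantics]
The formula $\top$ is true in every team, and
\begin{align*}
s&\vDash p &&\iff\quad v(p)=1\text{ for all }v\in s;\\
s&\vDash\lnot p &&\iff\quad v(p)=0\text{ for all }v\in s;\\
s&\vDash\bot &&\iff\quad s=\emptyset;\\
s&\vDash\dep{p_1,\dots,p_n} &&\iff\quad \text{members of $s$ that agree on $p_1,\dots,p_{n-1}$ agree on $p_n$};\\
s&\vDash\phi\land\psi &&\iff\quad s\vDash\phi\text{ and }s\vDash\psi;\\
s&\vDash\phi\to\psi &&\iff\quad \text{every subteam of $s$ satisfying $\phi$ satisfies $\psi$};\\
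s&\vDash\phi\idis\psi &&\iff\quad s\subseteq r\cup u\text{ for some teams $r\vDash\phi$ and $u\vDash\psi$};\\
s&\vDash\phi\djn\psi &&\iff\quad \text{some superteam of $s$ satisfies $\phi$ or satisfies $\psi$};\\
s&\vDash\might\phi &&\iff\quad \text{some nonempty subteam of $s$ satisfies $\phi$}.
\end{align*}
\end{definition}

Thus, in the logics with $\to$, we have $s\vDash\lnot\phi$ iff no nonempty subteam of $s$ satisfies $\phi$. This agrees with the clause for $\lnot p$. The \emph{constancy atom} $\dep{p}$ says that $p$ takes at most one value in the team.

An empty conjunction is $\top$. We write $\bigidis_{i=1}^n\phi_i$ for $\bot\idis\phi_1\idis\cdots\idis\phi_n$. This is true in $s$ iff $s\subseteq s_1\cup\dots\cup s_n$ for some teams $s_i\vDash\phi_i$. In particular, $\bot\idis\phi$ says that some superteam satisfies $\phi$.

\subsubsection{Preliminaries: Closure Properties and Expressive Completeness}

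\begin{definition}
A \emph{property} is a set $\PP$ of teams. It is \emph{convex} if $r\subseteq s\subseteq u$ and $r,u\in\PP$ imply $s\in\PP$. A formula $\phi$ \emph{expresses} the property $\|\phi\|:=\{s\subseteq F\mid s\vDash\phi\}$. A logic is \emph{expressively complete} for a class of properties if, for every finite $\X$, its formulas express exactly the properties over $\X$ in that class.
\end{definition}

The easy half of the theorem is proved as in \cite{AK}.

\begin{proposition}\label{prop:convex}
In each of the three logics, $\|\phi\|$ is convex for every formula $\phi$.
\end{proposition}

\begin{proof}
The truth of $\might\phi$ passes to superteams. The truth of any other formula that is not a conjunction passes to subteams, as its clause shows directly. Properties of both kinds are convex, and an intersection of convex properties is convex.
\end{proof}

\subsubsection{Expressive Completeness for Convex Properties}

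Since $\CONINQ$ contains $\PLIM$, we only need to construct formulas in $\PLIM$ and in $\CONDEP$.

For $v\in F$, let $\chi_v$ be the conjunction of the literals true under $v$. It holds exactly in the subteams of $\{v\}$. Let $\overline\chi_v$ be $\lnot\chi_v$ in $\PLIM$ and $\bigidis_{w\neq v}\chi_w$ in $\CONDEP$. In both logics,
\begin{equation}\label{eq:member}
s\vDash\might\chi_v\iff v\in s,
\qquad\qquad
s\vDash\overline\chi_v\iff v\notin s.
\end{equation}

\begin{lemma}\label{lem:clauses}
In each logic there are formulas $\sigma_t$, for all teams $t$, and $\delta_t$, for all nonempty teams $t$, such that
\[
s\vDash\sigma_t\iff s\not\subseteq t,
\qquad\qquad
s\vDash\delta_t\iff s\not\supseteq t.
\]
\end{lemma}

\begin{proof}
In both logics, let
\[
\sigma_t:=\might\bigwedge_{v\in t}\overline\chi_v .
\]
By \eqref{eq:member}, this says that some nonempty subteam of $s$ is disjoint from $t$, that is, $s\not\subseteq t$.

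In $\PLIM$, let
\[
\delta_t:=\lnot\bigwedge_{v\in t}\might\chi_v .
\]
This says that no nonempty subteam of $s$ contains $t$. As $t\neq\emptyset$, it says that $s\not\supseteq t$.

In $\CONDEP$, let
\[
\delta_t:=\bot\idis\Bigl(\nu\land\bigwedge_{v\notin t}\might\chi_v\Bigr),
\qquad\text{where}\quad
\nu:=\bigidis_{p\in\X}\dep{p}.
\]
A team satisfies $\nu$ iff it is contained in $\bigcup_{p\in\X}\{v\mid v(p)=b_p\}$ for some values $b_p\in\{0,1\}$. This union is $F$ without the single valuation $p\mapsto 1-b_p$, so $\nu$ holds exactly in the teams other than $F$. Hence $\delta_t$ says that some superteam of $s$ other than $F$ contains $F\setminus t$. Equivalently, $s\cup(F\setminus t)\neq F$, that is, $s\not\supseteq t$.
\end{proof}

\begin{theorem}[Anttila and Knudstorp]\label{thm:main}
The logics $\CONDEP$, $\CONINQ$, and $\PLIM$ are expressively complete for the convex properties.
\end{theorem}

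\begin{proof}
By Proposition~\ref{prop:convex}, it remains to express a given convex property $\PP$. Let $t\notin\PP$.
\begin{itemize}
\item If no subteam of $t$ is in $\PP$, put $\phi_t:=\sigma_t$.
\item If some subteam of $t$ is in $\PP$, then $t\neq\emptyset$, and by convexity no superteam of $t$ is in $\PP$. Put $\phi_t:=\delta_t$.
\end{itemize}
By Lemma~\ref{lem:clauses}, in either case $\phi_t$ is true in every member of $\PP$ and false in $t$. So the finite conjunction $\bigwedge_{t\notin\PP}\phi_t$ expresses $\PP$.
\end{proof}

The proof includes the cases $\PP=\emptyset$ and $\X=\emptyset$. For an example, let $\X=\{p\}$ and let $\PP$ consist of the two singletons. The excluded teams are $\emptyset$ and $F$, and we obtain $\sigma_\emptyset\land\delta_F$. Up to equivalence, this is $\might\top\land\lnot(\might p\land\might\lnot p)$ in $\PLIM$ and $\might\top\land\dep{p}$ in $\CONDEP$.

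\subsection{Modal Properties}\label{sec:convex-modal}

The modal theorem follows by replacing valuations with bisimulation types, as in \cite{HLSV,AK}. We include the details.

A team in a Kripke model $M=(W,R,V)$ over $\X$ is a set $s\subseteq W$. We write $R[w]$ for the set of successors of $w$, and $R[s]:=\bigcup_{w\in s}R[w]$. The logic $\MLIM$ keeps the clauses of $\PLIM$ and adds
\begin{align*}
M,s\vDash\Diamond\phi&\iff\text{for all $w\in s$, some nonempty subteam of $R[w]$ satisfies $\phi$};\\
M,s\vDash\Box\phi&\iff\text{for all $w\in s$, the team $R[w]$ satisfies $\phi$}.
\end{align*}

The \emph{$k$-type} $\tau_k(w)$ of a world is defined recursively. The type $\tau_0(w)$ is the valuation at $w$, and $\tau_{k+1}(w):=(\tau_0(w),\tau_k[R[w]])$, where $\tau_k[s]:=\{\tau_k(w)\mid w\in s\}$. Two worlds have the same $k$-type just when they are $k$-bisimilar. The set $T_k$ of all $k$-types of worlds is finite.

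A \emph{modal property} is a class of pairs $(M,s)$. It has a closure property if its set of teams in each model does. It is \emph{$k$-invariant} if membership depends only on $\tau_k[s]$, and \emph{invariant under bounded bisimulation} if it is $k$-invariant for some $k$.

\begin{proposition}\label{prop:modal}
A formula of $\MLIM$ of modal depth at most $k$ expresses a convex $k$-invariant property.
\end{proposition}

\begin{proof}
The truth of $\Diamond\phi$ and of $\Box\phi$ passes to subteams, so convexity follows as before.

For invariance, we use induction on formulas, for all $k$ at once. Let $s$ and $s'$ be teams in $M$ and $M'$ with $\tau_k[s]=\tau_k[s']$. Atoms and conjunctions are clear. Each $u\subseteq s$ has a \emph{counterpart}
\[
u':=\{w'\in s'\mid\tau_k(w')\in\tau_k[u]\}
\]
with $\tau_k[u']=\tau_k[u]$, and symmetrically for subteams of $s'$. This settles $\to$ and $\might$. For the modalities, each $w'\in s'$ has the $k$-type of some $w\in s$, so $\tau_{k-1}[R'[w']]=\tau_{k-1}[R[w]]$. Apply the induction hypothesis to these two teams for $\Box$, and to a subteam and its counterpart for $\Diamond$.
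\end{proof}

We already have $\chi_v$ for $v\in T_0$. For $v=(a,B)\in T_{k+1}$, define the usual Hintikka formula
\begin{equation}\label{eq:hintikka}
\chi_v:=\chi_a\land\bigwedge_{b\in B}\Diamond\chi_b\land\bigwedge_{b\in T_k\setminus B}\Box\overline\chi_b,
\end{equation}
where again $\overline\chi_b:=\lnot\chi_b$. Inductively, $\Diamond\chi_b$ says that every world in the team has a successor of type $b$, and $\Box\overline\chi_b$ says that none has. So for every $k$ and $v\in T_k$, the formula $\chi_v$ holds in $s$ iff $\tau_k[s]\subseteq\{v\}$. Hence \eqref{eq:member} holds with $\tau_k[s]$ in place of $s$ on the right-hand sides.

\begin{theorem}[Anttila and Knudstorp]\label{thm:modal}
$\MLIM$ is expressively complete for the convex modal properties invariant under bounded bisimulation.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:modal}. For the other, let $\PP$ be convex and $k$-invariant, and put $\widehat\PP:=\{\tau_k[s]\mid(M,s)\in\PP\}$. Then $(M,s)\in\PP$ iff $\tau_k[s]\in\widehat\PP$.

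By taking a disjoint union, choose a model $N$ with a team $z$ containing exactly one world of each $k$-type. The bijection $\tau_k\colon z\to T_k$ identifies $\{s\subseteq z\mid(N,s)\in\PP\}$ with $\widehat\PP$, so $\widehat\PP$ is convex.

For $t\subseteq T_k$, the formulas $\sigma_t$ and (if $t\neq\emptyset$) $\delta_t$ of Lemma~\ref{lem:clauses} now say that $\tau_k[s]\not\subseteq t$ and $\tau_k[s]\not\supseteq t$. So the conjunction built for $\widehat\PP$ in the proof of Theorem~\ref{thm:main} expresses $\PP$.
\end{proof}

\section{Convex and Union-Closed Properties}\label{sec:cu}

A property is \emph{union closed} if it contains the union of every nonempty set of its members. For such properties we need $\delta_t$ only when $t$ is a singleton $\{v\}$, where $\overline\chi_v$ can take its place.

\subsection{Propositional Properties}

The formulas of $\PLNE$ are built from $p$, $\lnot p$, $\bot$, $\top$, and $\NE$ by $\land$ and $\vee$. The new clauses are
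\[
s\vDash\NE\iff s\neq\emptyset,
\qquad\qquad
s\vDash\phi\vee\psi\iff s=r\cup u\text{ for some }r\vDash\phi\text{ and }u\vDash\psi.
\]
An empty disjunction is $\bot$. Put $\might\phi:=(\phi\land\NE)\vee\top$ and $\overline\chi_v:=\bigvee_{w\neq v}\chi_w$. These have the same meanings as before, and therefore so does $\sigma_t$.

We merge the two closure properties into one condition. It is a variant of Tritschler's \emph{partial union property}, as reported in \cite[Section 3.1]{AK}.

\begin{fact}\label{fact:star}
A property $\PP$ is convex and union closed iff
\begin{equation}\tag{$*$}\label{eq:star}
s\in\PP\ \text{ and }\ s\subseteq u\subseteq\textstyle\bigcup\PP\quad\text{imply}\quad u\in\PP.
\end{equation}
\end{fact}

\begin{proof}
A nonempty union-closed $\PP$ has $\bigcup\PP$ as a member, so convexity gives \eqref{eq:star}. Conversely, a team between two members, or a union of a nonempty set of members, lies between a member and $\bigcup\PP$.
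\end{proof}

\begin{proposition}\label{prop:ne}
For every formula $\phi$ of $\PLNE$, the property $\|\phi\|$ satisfies \eqref{eq:star}.
\end{proposition}

\begin{proof}
We use induction, writing $A_\phi:=\bigcup\|\phi\|$. The truth of $\NE$ passes to superteams, and the other atoms and literals express powersets. For conjunctions, note that $A_{\phi\land\psi}\subseteq A_\phi\cap A_\psi$.

For disjunctions, let $s_1\vDash\phi$, $s_2\vDash\psi$, and $s_1\cup s_2\subseteq u\subseteq A_{\phi\vee\psi}$. By \eqref{eq:star}, $u\cap A_\phi\vDash\phi$ and $u\cap A_\psi\vDash\psi$. These two teams have union $u$, since $A_{\phi\vee\psi}\subseteq A_\phi\cup A_\psi$.
\end{proof}

\begin{theorem}[Anttila and Knudstorp]\label{thm:ne}
$\PLNE$ is expressively complete for the convex union-closed properties.
\end{theorem}

\begin{proof}
By Fact~\ref{fact:star} and Proposition~\ref{prop:ne}, it remains to express a given $\PP$ satisfying \eqref{eq:star}. Let $t\notin\PP$. If no subteam of $t$ is in $\PP$, put $\phi_t:=\sigma_t$. Otherwise \eqref{eq:star} gives some $v\in t\setminus\bigcup\PP$, and we put $\phi_t:=\overline\chi_v$. Then $\phi_t$ is true throughout $\PP$ and false in $t$, so $\bigwedge_{t\notin\PP}\phi_t$ expresses $\PP$.
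\end{proof}

\subsection{Modal Properties}

The logic $\MLNE$ adds $\Diamond$ and $\Box$ to $\PLNE$. The logic $\MLRNE$ adds instead the modalities of modal dependence logic, which we write as $\langle R\rangle$ and $[R]$. Let $sRr$ mean that $r\subseteq R[s]$ and every world in $s$ has a successor in $r$. Then
\[
M,s\vDash\langle R\rangle\phi\iff M,r\vDash\phi\text{ for some $r$ with $sRr$},
\qquad
M,s\vDash[R]\phi\iff M,R[s]\vDash\phi.
\]

\begin{proposition}\label{prop:modalne}
In either logic, a formula of modal depth at most $k$ expresses a $k$-invariant property that satisfies \eqref{eq:star} in every model.
\end{proposition}

\begin{proof}
For \eqref{eq:star}, fix a model and continue the induction of Proposition~\ref{prop:ne}. The formulas $\Diamond\phi$ and $\Box\phi$ express powersets. If $s\vDash[R]\phi$ and $s\subseteq u\subseteq A_{[R]\phi}$, then $R[s]\subseteq R[u]\subseteq A_\phi$, so $R[u]\vDash\phi$. Finally, let $sRr$, $r\vDash\phi$, and $s\subseteq u\subseteq A_{\langle R\rangle\phi}$. Put $r^+:=R[u]\cap A_\phi$. Every world in $u$ has a successor in $A_\phi$, so $uRr^+$. Also $r\subseteq r^+\subseteq A_\phi$, so $r^+\vDash\phi$.

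For invariance, continue the induction of Proposition~\ref{prop:modal}. The case of $\NE$ is clear, and the counterparts of two teams with union $s$ have union $s'$, which settles $\vee$. For $[R]$, note that $\tau_{k-1}[R[s]]=\tau_{k-1}[R'[s']]$. For $\langle R\rangle$, let $sRr$ and let $r'$ be the counterpart of $r$ in $R'[s']$, taken with respect to $(k-1)$-types. Each $w'\in s'$ has the $k$-type of a world in $s$, and hence has a successor whose $(k-1)$-type is in $\tau_{k-1}[r]$. So $s'R'r'$, and the induction hypothesis applies to $r$ and $r'$.
\end{proof}

\begin{theorem}[Anttila and Knudstorp]\label{thm:modalne}
$\MLNE$ and $\MLRNE$ are expressively complete for the convex union-closed modal properties invariant under bounded bisimulation.
\end{theorem}

\begin{proof}
One direction follows from Proposition~\ref{prop:modalne} and Fact~\ref{fact:star}. For the other, define $\chi_v$ by \eqref{eq:hintikka}, now with $\overline\chi_b:=\bigvee_{c\in T_k\setminus\{b\}}\chi_c$ for $b\in T_k$. In the second logic use $\langle R\rangle$ and $[R]$ for $\Diamond$ and $\Box$. The formulas keep their meanings, since $\langle R\rangle\chi_b$ also says that every world in the team has a successor of type $b$, and $[R]\overline\chi_b$ that none has.

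Let $\PP$ be convex, union closed, and $k$-invariant. The bijection in the proof of Theorem~\ref{thm:modal} shows that $\widehat\PP$ is convex and union closed. The conjunction built for $\widehat\PP$ in the proof of Theorem~\ref{thm:ne} then expresses $\PP$.
\end{proof}

Aloni's Bilateral State-Based Modal Logic \cite{Aloni} expresses the same properties as $\MLNE$ (see \cite{AAY} and \cite[Section 3.2]{AK}), so the theorem applies to it as well.

\section{Conclusion}\label{sec:conclusion}

We have obtained the expressive completeness theorems of \cite{AK} from one argument, which excludes each unwanted team by a single formula. The proof also gives a test for other languages. The conditions $s\not\subseteq t$ and $s\not\supseteq t$ are themselves convex, so a propositional team logic with $\top$ and $\land$ whose formulas are all convex is expressively complete if and only if it expresses these conditions. In particular, $\land$, $\lnot$, $\might$, and $\top$ already suffice, with $\to$ used only to form negations.

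Anttila and Knudstorp ask for axiomatizations of the convex logics. Since every formula is equivalent to a conjunction of formulas $\sigma_t$ and $\delta_t$, it would be natural to look for a calculus that derives this normal form.

\end{document}
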